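\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\dd}{\mathbf{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the free-action principle for slow manifolds in nearly-periodic Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Burby and Hirvijoki showed that a slow manifold of a nearly-periodic Hamiltonian system is normally stable over long times if the adiabatic invariant has semi-definite Hessian along it, even when the symplectic form degenerates as $\epsilon\to0$. We give a short, self-contained proof. The symplectic form is never put into normal form. Its degeneracy enters through a single lower bound for the gradient of the adiabatic invariant. The shorter argument also gives more. For a slow manifold of order $N$, with degeneracy index $d$ and vanishing index $\nu$, the bound $\epsilon^{(N+1-d+\nu)/2}$ on the normal deviation improves to $C\epsilon^{N+1-(d-\nu)/2}$, and the new exponent is optimal.
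\end{abstract}

\tableofcontents

\section{Introduction}

Many reduced models in plasma physics and fluid mechanics describe motion along a slow manifold of a system with two timescales \cite{MacKay,BK}. Such a model is useful only while true trajectories stay close to the manifold. When the fast motion is oscillatory nothing damps the normal displacement, so some other mechanism must keep it small. MacKay \cite{MacKay} proposed one: an adiabatic invariant with an extremum along the slow manifold can act as a Lyapunov function. For analytic slow-fast Hamiltonian systems, related stability results are due to Gelfreich and Lerman \cite{GL} and to Kristiansen and Wulff \cite{KW}.

Burby and Hirvijoki \cite{BH} turned MacKay's proposal into a theorem about Kruskal's nearly-periodic systems \cite{Kruskal}, which they called the \emph{free-action principle}. They applied it to the guiding center embedding of Xiao and Qin \cite{XQ} and to two further embeddings. In these applications the symplectic form degenerates as $\epsilon\to0$, and most of their proof, the only one we know of, deals with this degeneracy. Starting from Kruskal's normal form, they prove a lemma on inverting truncated $2$-forms. An infinite sequence of additional Lie transforms then makes the symplectic form polynomial in $\epsilon$. They truncate the resulting transformation and apply the Morse--Bott property of momentum maps \cite{GS}, adapted to degenerating families. Finally, they compare two truncations of the adiabatic invariant and analyze a cubic inequality.

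The purpose of this Article is to show that Kruskal's normal form and MacKay's argument suffice. We sum Kruskal's transformation by Borel's lemma, so that every error is smaller than all powers of $\epsilon$. Inverting the symplectic form costs only a finite power of $\epsilon$, so such errors are harmless, and we may simply replace the form by its average. Noether's identity then holds exactly and gives
\begin{align*}
|\dd I_\epsilon|\geq c\,\epsilon^{d-\nu}\,|R_0|,
\end{align*}
where $I_\epsilon$ is the reduced adiabatic invariant and $R_0$ generates the fast rotation. This one inequality locates the critical set of $I_\epsilon$ and bounds the normal Hessian away from degeneracy. It replaces the inversion lemma, the second normal form and the Morse--Bott theory. Since $I_\epsilon$ is conserved to all orders, we also obtain a better exponent than the one conjectured to be optimal in \cite{BH}.

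No result of \cite{BH} is used in our proofs. Section \ref{sec:kruskal} is classical in substance. We include its proofs, although \cite{BH} quotes this material, so that the whole argument can be checked here. Our treatment of the homological equation follows Avenda\~no Camacho and Vorobiev \cite{AV}, and the argument for invariant forms is a version of Kruskal's, as presented in \cite{BHL}. Averaged symplectic forms appear in the work of Avenda\~no-Camacho, Vallejo and Vorobiev on slow-fast systems \cite{AVV}, where they are combined with a Moser transformation. Section \ref{sec:slow} uses the standard argument for uniqueness of formal slow manifolds \cite{BK}. The free-action principle is proved in Section \ref{sec:stability}. References to statements in \cite{BH} use the numbering of the arXiv version.

\subsection{Notational conventions}

Throughout, $M$ is a manifold with an auxiliary Riemannian metric $g$. A \emph{smooth family} is an object that is $C^\infty$ jointly in $\epsilon$ and the base point. A smooth family of tensor fields whose first $n$ Taylor coefficients at $\epsilon=0$ vanish equals $\epsilon^n$ times a smooth family. It is therefore $O(\epsilon^n)$ on compact sets, together with its derivatives along $M$. If every coefficient vanishes the family is \emph{flat}, and we write $T_\epsilon\simeq T'_\epsilon$ when $T_\epsilon-T'_\epsilon$ is flat. Estimates are stated for small $\epsilon>0$; the substitution $\epsilon\mapsto-\epsilon$ gives the corresponding statements for $\epsilon<0$. The letters $c$ and $C$ denote positive constants, independent of $\epsilon$, whose values may change from line to line.

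We use two textbook facts.
\begin{itemize}
\item \emph{Borel's lemma.} Every formal power series in $\epsilon$ whose coefficients are vector fields on $M$ is the Taylor series of a smooth family. (Combine \cite[Theorem 1.2.6]{Hormander} with a partition of unity.)
\item \emph{Bochner's theorem} \cite{Bochner}. Near a fixed point of a smooth circle action there are coordinates $(x,y)$ in which the action is $(x,y)\mapsto(x,e^{\theta A}y)$, with $A$ a constant invertible matrix. We call these coordinates a \emph{linearizing chart}.
\end{itemize}

\section{Kruskal's theory modulo flat terms}\label{sec:kruskal}

\begin{definition}
A smooth family of vector fields $X_\epsilon$ on $M$ is a \textbf{nearly-periodic system} if $X_0=\omega_0R_0$, where $R_0\not\equiv0$ generates a circle action $\Phi_\theta$ and $\omega_0$ is a positive $\Phi_\theta$-invariant function. A \textbf{roto-rate} is a formal series of vector fields $R_\epsilon=R_0+\epsilon R_1+\dots$ satisfying $[X_\epsilon,R_\epsilon]=0$ and $\exp(2\pi\Lie_{R_\epsilon})=1$.
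\end{definition}

For a tensor field $T$, put $\av{T}=\frac1{2\pi}\int_0^{2\pi}\Phi_\theta^*T\,d\theta$. Everything we need from Kruskal's theory follows from one lemma.

\begin{lemma}[See \cite{AV}]\label{lem:homological}
The operator $\Lie_{X_0}$ is a bijection of the space of vector fields with zero average, and of the space of differential forms with zero average.
\end{lemma}

\begin{proof}
Write $\Lie_{X_0}=P+E$ with $P=\omega_0\Lie_{R_0}$. Then $EY=-\dd\omega_0(Y)\,R_0$ on vector fields and $E\beta=\dd\omega_0\wedge\iota_{R_0}\beta$ on forms. Both operators preserve zero average, and they commute. Moreover $E^2=0$, because $\dd\omega_0(R_0)=0$. Integration by parts shows that, on fields with zero average, $P$ has the inverse
\begin{align*}
P^{-1}T=\frac{1}{2\pi\omega_0}\int_0^{2\pi}\theta\,\Phi_\theta^*T\,d\theta .
\end{align*}
Hence $P+E$ has the inverse $P^{-1}-P^{-2}E$.
\end{proof}

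\begin{proposition}[after Kruskal \cite{Kruskal}]\label{prop:kruskal}
For each nearly-periodic system there is a smooth family of diffeomorphisms $\Psi_\epsilon$ of $M$, with $\Psi_0=\mathrm{id}$, such that the following hold once $X_\epsilon$ is replaced by $\Psi_\epsilon^*X_\epsilon$.
\begin{itemize}
\item[(1)] $X_\epsilon\simeq\av{X_\epsilon}$.
\item[(2)] Every smooth family of forms with $\Lie_{X_\epsilon}\alpha_\epsilon=0$ satisfies $\alpha_\epsilon\simeq\av{\alpha_\epsilon}$.
\item[(3)] $R_0$ is the unique roto-rate.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $G_\epsilon=\epsilon G_1+\epsilon^2G_2+\dots$ be a formal series of vector fields. The coefficient of $\epsilon^j$ in $\exp(\Lie_{G_\epsilon})X_\epsilon$ is $Y_j-\Lie_{X_0}G_j$, where $Y_j$ is determined by $X_\epsilon$ and $G_1,\dots,G_{j-1}$. Use Lemma \ref{lem:homological} to solve $\Lie_{X_0}G_j=Y_j-\av{Y_j}$ recursively. Every coefficient is then invariant.

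Realize $G_\epsilon$ as a smooth family by Borel's lemma. Multiply it by $\chi(\epsilon\phi)$, where $\phi:M\to[0,\infty)$ is smooth and proper and $\chi\in C_c^\infty(\mathbb{R})$ equals $1$ near $0$. This leaves the Taylor series unchanged and gives each $G_\epsilon$ compact support. Let $\Psi_\epsilon$ be the time-one flow of $G_\epsilon$. The Taylor series of $\Psi_\epsilon^*X_\epsilon$ is $\exp(\Lie_{G_\epsilon})X_\epsilon$, which proves (1).

(2) By (1), $\Lie_{\av{X_\epsilon}}\alpha_\epsilon\simeq0$. Subtracting the average of this relation gives $\Lie_{\av{X_\epsilon}}(\alpha_\epsilon-\av{\alpha_\epsilon})\simeq0$. A first non-zero Taylor coefficient of $\alpha_\epsilon-\av{\alpha_\epsilon}$ would thus have zero average and lie in the kernel of $\Lie_{X_0}$, contrary to Lemma \ref{lem:homological}.

(3) By (1), $R_0$ is a roto-rate. If $R_0+\epsilon^jY+\dots$ is another, its two defining equations give $[X_0,Y]=0$ and $2\pi\Lie_{\av{Y}}=0$ at order $\epsilon^j$. So $Y=0$ by Lemma \ref{lem:homological}.
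\end{proof}

We call a system with properties (1)--(3) \textbf{normalized}. All definitions below are natural under pullback by $\Psi_\epsilon$. The metric pulls back to a smooth family $g+O(\epsilon)$, for which our estimates are uniform. We therefore lose nothing by working with normalized systems.

\section{Slow manifolds of finite and infinite order}\label{sec:slow}

Let $S_0$ be the zero set of $R_0$. It is a closed submanifold, given by $y=0$ in each linearizing chart. Put $\rho(z)=\dist(z,S_0)$, and fix an open subset $\Sigma$ of $S_0$ with compact closure $\overline\Sigma$.

\begin{definition}
Let $\mathcal{S}_\epsilon$ be a smooth family of embeddings into $M$ of a neighborhood of $\overline\Sigma$ in $S_0$, with $\mathcal{S}_0$ the inclusion. The image $S_\epsilon=\mathcal{S}_\epsilon(\Sigma)$, $\epsilon\neq0$, is an \textbf{$N^{\mathrm{th}}$-order slow manifold} if, for each $\sigma\in\Sigma$, the component of $X_\epsilon$ normal to $S_\epsilon$ at $\mathcal{S}_\epsilon(\sigma)$ is $O(\epsilon^{N+1})$. Its \textbf{edge} is $\overline{S_\epsilon}\setminus S_\epsilon$.
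\end{definition}

Choose finitely many relatively compact balls in linearizing charts, centered on $S_0$, such that the concentric balls of half the radius cover $\overline\Sigma$. For small $\epsilon$, each point of $S_\epsilon$ has a neighborhood of fixed size that lies well inside one of these balls. There, Riemannian and coordinate distances are uniformly comparable, and so are $\rho$, $|R_0|$ and $|y|$. All computations in coordinates take place in these charts.

\begin{theorem}\label{thm:slow}
For a normalized nearly-periodic system, $\Sigma$ is a slow manifold of every order. On any $N^{\mathrm{th}}$-order slow manifold $S_\epsilon$ we have $\rho\leq C\epsilon^{N+1}$.
\end{theorem}

\begin{proof}
Write $X_\epsilon=(X_\epsilon^x,X_\epsilon^y)$ in a linearizing chart, so that $X_0=(0,\omega_0Ay)$. At a point of $S_0$ the vector $\av{X_\epsilon}$ is fixed by the linear action, so its $y$-component vanishes. Hence $X^y_\epsilon(x,0)\simeq0$, which is the first claim.

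Now write $\mathcal{S}_\epsilon=(x_\epsilon,y_\epsilon)$, where $x_0=\mathrm{id}$ and $y_0=0$. The bounded linear map $(u,v)\mapsto v-Dy_\epsilon(Dx_\epsilon)^{-1}u$ annihilates vectors tangent to $S_\epsilon$. Therefore, on $\Sigma$,
\begin{align*}
X^y_\epsilon(x_\epsilon,y_\epsilon)-Dy_\epsilon\,(Dx_\epsilon)^{-1}X^x_\epsilon(x_\epsilon,y_\epsilon)=O(\epsilon^{N+1}).
\end{align*}
Suppose $y_\epsilon=\epsilon^jh+O(\epsilon^{j+1})$ on $\Sigma$, with $1\leq j\leq N$. Since $X^x_\epsilon=O(\epsilon)$, the coefficient of $\epsilon^j$ on the left is $\omega_0Ah$, so $h=0$. By induction, the Taylor coefficients of $y_\epsilon$ vanish on $\Sigma$ through order $N$. Taylor's theorem and compactness of $\overline\Sigma$ give the uniform bound.
\end{proof}

\section{Normal stability on barely-symplectic manifolds}\label{sec:stability}

\subsection{A gradient inequality for the adiabatic invariant}

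We first recall the Hamiltonian setting of \cite{BH}.

\begin{definition}
A smooth family $\Omega_\epsilon=-\dd\vartheta_\epsilon$, with $\vartheta_\epsilon$ a smooth family of $1$-forms, is an \textbf{exact, regular, barely-symplectic form} if it is non-degenerate for $\epsilon\neq0$ and $\epsilon^d\,\Omega_\epsilon^{-1}$ extends to a smooth family for some integer $d\geq0$. The least such $d$ is the \textbf{degeneracy index}. A nearly-periodic system is \textbf{Hamiltonian} if $\iota_{X_\epsilon}\Omega_\epsilon=\dd H_\epsilon$ for a smooth family of functions $H_\epsilon$. Its \textbf{adiabatic invariant} is the formal series
\begin{align*}
\mu_\epsilon=\iota_{R_\epsilon}\,\frac1{2\pi}\int_0^{2\pi}\exp(\theta\Lie_{R_\epsilon})\vartheta_\epsilon\,d\theta .
\end{align*}
The order $\nu$ of the first non-zero term of $\mu_\epsilon$ is the \textbf{vanishing index}, and $\mu_\epsilon^*=\epsilon^{-\nu}\mu_\epsilon$ is the \textbf{reduced adiabatic invariant}.
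\end{definition}

For the rest of the Section we consider such a system, and we put $m=d-\nu$.

\begin{theorem}\label{thm:gradient}
Suppose the system is normalized. Then $I_\epsilon=\epsilon^{-\nu}\iota_{R_0}\av{\vartheta_\epsilon}$ is a smooth family with Taylor series $\mu_\epsilon^*$, and
\begin{itemize}
\item[(1)] $\Lie_{X_\epsilon}I_\epsilon\simeq0$;
\item[(2)] $I_\epsilon$ and $\dd I_\epsilon$ vanish on $S_0$;
\item[(3)] on each compact set, $|\dd I_\epsilon|\geq c\,\epsilon^m|R_0|$ for small $\epsilon$.
\end{itemize}
\end{theorem}

\begin{proof}
The roto-rate is $R_0$, so $\iota_{R_0}\av{\vartheta_\epsilon}$ has Taylor series $\mu_\epsilon$. This gives the first claim. Since $\Lie_{R_0}\av{\vartheta_\epsilon}=0$, Cartan's formula gives the exact identity
\begin{align}
\epsilon^\nu\,\dd I_\epsilon=\iota_{R_0}\av{\Omega_\epsilon}.\label{eq:noether}
\end{align}
Together with the definition of $I_\epsilon$, this proves (2). The flow of $X_\epsilon$ preserves $\Omega_\epsilon$ and $H_\epsilon$, so $\Omega_\epsilon\simeq\av{\Omega_\epsilon}$ and $H_\epsilon\simeq\av{H_\epsilon}$ by Proposition \ref{prop:kruskal}(2). Thus
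\begin{align*}
\epsilon^\nu\Lie_{X_\epsilon}I_\epsilon\simeq\Omega_\epsilon(R_0,X_\epsilon)=-\Lie_{R_0}H_\epsilon\simeq0,
\end{align*}
which proves (1). On a compact set, regularity gives $|\iota_v\Omega_\epsilon|\geq2c\,\epsilon^d|v|$ for all tangent vectors $v$. Because $\Omega_\epsilon-\av{\Omega_\epsilon}$ is flat, $|\iota_v\av{\Omega_\epsilon}|\geq c\,\epsilon^d|v|$ for small $\epsilon$. Taking $v=R_0$ and using \eqref{eq:noether} proves (3).
\end{proof}

Since $\dd I_\epsilon$ is locally bounded and $R_0\not\equiv0$, property (3) forces $m\geq0$. It also controls the normal Hessian. In a linearizing chart, put $B_\epsilon(x)=\partial_y^2I_\epsilon(x,0)$. By (2), $\dd I_\epsilon(x,\tau v)=\tau\,(0,B_\epsilon(x)v)+O(\tau^2)$, while $R_0(x,\tau v)=\tau\,(0,Av)$. Dividing (3) by $\tau$ and letting $\tau\to0$, we find a constant $\gamma>0$, common to all our charts, such that
\begin{align}
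\text{every eigenvalue of the symmetric matrix $B_\epsilon(x)$ has modulus at least $4\gamma\epsilon^m$.}\label{eq:gap}
\end{align}

\subsection{The free-action principle}

Fix an integer $N\geq0$ and put $\delta=\epsilon^{N+1}$.

\begin{definition}
An \textbf{$N^{\mathrm{th}}$-order pair} $(S_\epsilon,f_\epsilon)$ consists of an $N^{\mathrm{th}}$-order slow manifold and a smooth family of functions, defined on a neighborhood of $\overline\Sigma$ in $M$, whose Taylor series agrees with $\mu_\epsilon^*$ through order $N$. The pair is \textbf{semi-definite} if, for all small $\epsilon>0$ and each $s\in S_\epsilon$, the Riemannian Hessian of $f_\epsilon$ at $s$ is positive or negative semi-definite.
\end{definition}

At a critical point the Riemannian Hessian is the usual Hessian form. Pairs of every order exist. By Theorems \ref{thm:slow} and \ref{thm:gradient}, the single pair $(\Psi_\epsilon(\Sigma),I_\epsilon\circ\Psi_\epsilon^{-1})$ serves for all $N$ in the original variables, and its slow manifold consists of critical points of its function.

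A trajectory may leave $S_\epsilon$ by drifting along it and across its edge. We say that a point \textbf{lies over} $S_\epsilon$ if its distance to $S_\epsilon$ is attained at a point of $S_\epsilon$. For a point near $S_\epsilon$, this fails only when all nearest points of $\overline{S_\epsilon}$ belong to the edge. A trajectory \textbf{runs off the edge} when it fails to lie over $S_\epsilon$.

The following lemma compares $I_\epsilon$, $\rho$ and the distance to $S_\epsilon$.

\begin{lemma}\label{lem:compare}
Let $(S_\epsilon,f_\epsilon)$ be a semi-definite $N^{\mathrm{th}}$-order pair for a normalized system, with $N+1>m$. There is a constant $a>0$ such that, for small $\epsilon$, every point $z$ over $S_\epsilon$ with $r=\dist(z,S_\epsilon)\leq a\epsilon^m$ satisfies
\begin{align}
c\,\epsilon^m\rho(z)^2\leq|I_\epsilon(z)|\leq C\rho(z)^2\qquad\text{and}\qquad r\leq C\,(\rho(z)+\delta).\label{eq:compare}
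\end{align}
\end{lemma}

\begin{proof}
Let $s\in S_\epsilon$ be a nearest point to $z$. For small $a$, both points lie in one of our charts; write $z=(x,y)$. By Theorem \ref{thm:slow}, the $y$-coordinate of $s$ is $O(\delta)$. The upper bound for $|I_\epsilon(z)|$ follows from Theorem \ref{thm:gradient}(2).

For the lower bound, let $Q$ be the $yy$-block of the Hessian of $f_\epsilon$ at $s$. Suppose $Q\geq0$; otherwise change the signs of $f_\epsilon$ and $I_\epsilon$. We have $f_\epsilon-I_\epsilon=O(\delta)$ in $C^2$ and $\dd I_\epsilon(s)=O(\delta)$, so $Q=\partial_y^2I_\epsilon(s)+O(\delta)$. The segment $(x,\tau y)$, $0\leq\tau\leq1$, stays within $C(r+\delta)$ of $s$. For small $a$ and $\epsilon$ it follows that
\begin{align*}
\|\partial_y^2I_\epsilon(x,\tau y)-Q\|\leq C(r+\delta)\leq\gamma\epsilon^m,\qquad0\leq\tau\leq1 .
\end{align*}
At $\tau=0$ this gives $B_\epsilon(x)\geq-\gamma\epsilon^m$, and \eqref{eq:gap} improves that to $B_\epsilon(x)\geq4\gamma\epsilon^m$. Hence $\partial_y^2I_\epsilon\geq2\gamma\epsilon^m$ on the whole segment. Integrating twice from $\tau=0$ gives $I_\epsilon(z)\geq\gamma\epsilon^m|y|^2$.

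For the last inequality we may assume $r>0$. Then $z=\exp_s(rn)$ for a unit vector $n$ orthogonal to $T_sS_\epsilon$. This tangent space is $O(\epsilon)$-close to the plane $y=0$, so the $y$-component of $n$ has length at least $c$. Thus $|y|\geq cr-Cr^2-C\delta$, which gives the claim for small $a$.
\end{proof}

\begin{theorem}[Free-action principle]\label{thm:main}
Consider a nearly-periodic Hamiltonian system for an exact, regular, barely-symplectic form, with degeneracy index $d$ and vanishing index $\nu$. Let $(S_\epsilon,f_\epsilon)$ be a semi-definite $N^{\mathrm{th}}$-order pair, where $N+1>\frac32(d-\nu)$. There is a constant $C$ and, for each positive integer $k$, an $\epsilon_k>0$ with the following property. If $0<\epsilon\leq\epsilon_k$ and $z(t)$ is an integral curve with $\dist(z(0),S_\epsilon)\leq\epsilon^{N+1}$, then
\begin{align}
\dist(z(t),S_\epsilon)\leq C\,\epsilon^{N+1-(d-\nu)/2}\leq\epsilon^{(N+1-d+\nu)/2}\label{eq:main}
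\end{align}
on every interval $J\subset[-\epsilon^{-k},\epsilon^{-k}]$ containing $0$ on which $z(t)$ lies over $S_\epsilon$. In particular, either (a) the bound \eqref{eq:main} holds for all $|t|\leq\epsilon^{-k}$, or (b) the curve runs off the edge of $S_\epsilon$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3]{BH}. There $\Sigma=S_0\cap\mathrm{int}\,C_0$ for a compact codimension-$0$ submanifold $C_0$. The slow manifold $S_\epsilon^{(N)}$ has order $N$ and is the image of $\Sigma$ under a smooth near-identity family of diffeomorphisms. The Hessian hypothesis is applied to a function $\mu_\epsilon^{*(N)}$ that agrees with $\mu_\epsilon^*$ through order $N$ near $C_0$. These objects therefore form a semi-definite $N^{\mathrm{th}}$-order pair. That theorem assumes $N+1>3(d-\nu)$, considers only curves contained in $C_0$, and concludes with the weaker bound in \eqref{eq:main}.
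\end{remark}

\begin{remark}
The wording of \cite[Theorem 3]{BH} chooses the threshold for $\epsilon$ before $k$, but the proof there shrinks the threshold after $k$ is fixed. The second reading is the correct one. Example \ref{ex:k} shows that a single threshold cannot serve for all $k$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that the system is normalized. Put $r(t)=\dist(z(t),S_\epsilon)$. For small $\epsilon$ we have $r(0)\leq\delta<a\epsilon^m$. Let $J'\subset J$ be the largest interval containing $0$ on which $r\leq a\epsilon^m$. On $J'$ the curve stays in a fixed compact set and Lemma \ref{lem:compare} applies.

By Theorem \ref{thm:slow}, $\rho(z(0))\leq C\delta$, so $|I_\epsilon(z(0))|\leq C\delta^2$. Because $\Lie_{X_\epsilon}I_\epsilon$ is flat, we can choose $\epsilon_k$ so that $|\Lie_{X_\epsilon}I_\epsilon|\leq\epsilon^k\delta^2$ on the compact set whenever $\epsilon\leq\epsilon_k$. Hence $|I_\epsilon(z(t))|\leq C\delta^2$ on $J'$, and \eqref{eq:compare} gives
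\begin{align*}
r(t)\leq C\,\delta\,\epsilon^{-m/2},\qquad t\in J',
\end{align*}
with $C$ independent of $k$. Since $N+1-m/2>m$, the right side is less than $a\epsilon^m$ for small $\epsilon$. By continuity, $J'=J$. This proves the first inequality in \eqref{eq:main}, and the second holds as soon as $C\epsilon^{(N+1)/2}\leq1$.
\end{proof}

\begin{example}[The exponent is optimal]\label{ex:sharp}
We use a two-oscillator variant of \cite[Example 3]{BH}. Given an integer $m\geq0$, take $M=\mathbb{C}^2$ with coordinates $\zeta_j=u_j+iv_j$, and
\begin{align*}
\Omega_\epsilon&=du_1\wedge dv_1+\epsilon^m\,du_2\wedge dv_2,\\
H_\epsilon&=\tfrac12|\zeta_1|^2+\tfrac12\epsilon^m|\zeta_2|^2+\epsilon^{m+1}\,\mathrm{Re}(\zeta_1\overline\zeta_2).
\end{align*}
Here $\mu_\epsilon=\frac12|\zeta_1|^2+\frac12\epsilon^m|\zeta_2|^2$, $d=m$ and $\nu=0$. The origin and $\mu_\epsilon$ form a semi-definite pair of every order, with empty edge. Hamilton's equations are $\dot\zeta_1=-i(\zeta_1+\epsilon^{m+1}\zeta_2)$ and $\dot\zeta_2=-i(\zeta_2+\epsilon\zeta_1)$. With $\lambda=\epsilon^{1+m/2}$, they have the solution
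\begin{align*}
\zeta_1=\epsilon^{N+1}e^{-it}\cos\lambda t,\qquad\zeta_2=-i\,\epsilon^{N+1-m/2}e^{-it}\sin\lambda t .
\end{align*}
It starts at distance $\epsilon^{N+1}$ from the slow manifold and reaches distance $\epsilon^{N+1-m/2}$ at time $\pi/(2\lambda)$.
\end{example}

\begin{example}[The threshold depends on $k$]\label{ex:k}
We adapt an example of Neishtadt described in \cite{GL,KW}. Take $M=\mathbb{C}\times T^*S^1$ with coordinates $(\zeta,q,p)$, where $\zeta=u+iv$, and let $\Omega=du\wedge dv+dq\wedge dp$. Choose $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$, and put
\begin{align*}
H_\epsilon=\tfrac12|\zeta|^2+\epsilon p+\sum_{n\geq1}\chi(\epsilon^{-1}-n)\,e^{-n}\,\mathrm{Re}(\zeta e^{inq}).
\end{align*}
The sum extends to a smooth, flat family. So $d=\nu=0$ and $\mu_\epsilon=\frac12|\zeta|^2$, and $\{\zeta=0,\ |p|<1\}$ is a slow manifold of every order. For $\epsilon=n^{-1}+e^{-n}$ with $n$ large, the solution through the origin has
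\begin{align*}
q=\epsilon t,\qquad\zeta=n^{-1}\left(e^{-in\epsilon t}-e^{-it}\right).
\end{align*}
Conservation of energy gives $p=O(\epsilon)$ for all time. The trajectory therefore stays in a fixed compact set and never approaches the edge. Yet $|\zeta|=2/n>\epsilon$ at time $t=\pi e^n/n$. For $N\geq1$ this would violate even the weaker bound in \eqref{eq:main} if $\epsilon_k$ did not depend on $k$.
\end{example}

\section{Discussion}

We have derived the free-action principle from one normal form and one gradient inequality. Regularity of the barely-symplectic form was used only in Theorem \ref{thm:gradient}(3), and only through the bound $\|\Omega_\epsilon^{-1}\|\leq C\epsilon^{-d}$ on compact sets.

The better exponent has a simple explanation. A trajectory that starts within $\delta$ of the slow manifold has action of size at most $C\delta^2$. The estimate in \cite{BH} follows an invariant that is conserved only up to $O(\delta)$, so the error in conservation dominates the action itself. Burby and Hirvijoki observed that exact conservation would give the exponent in \eqref{eq:main}, and they conjectured that their weaker bound is the best possible in general. Theorem \ref{thm:main} shows that conservation up to flat terms is enough, which disproves the conjecture. By Example \ref{ex:sharp}, the exponent cannot be improved further.

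The three guiding center embeddings studied in \cite{BH} all have $d=\nu=2$. For them, a trajectory that starts within $\epsilon^{N+1}$ of the $N^{\mathrm{th}}$-order slow manifold stays within a constant multiple of $\epsilon^{N+1}$ for times up to $\epsilon^{-k}$, unless it runs off the edge.

\end{document}
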